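# Genuine non-Gaussian entanglement of three-mode spontaneous parametric down-conversion at long times and high temperatures, and its swapping to three qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-photon parametric amplifier whose modes are coupled to three qubits. Without the rotating-wave approximation, we prove that the modes are genuinely tripartite entangled at almost all times, with unbounded entanglement dimension. Photon counting then leaves the qubits in a pure GHZ-class state with probability one. For the amplifier alone, in the rotating-wave approximation and with a sufficiently weak Kerr term, we prove that there is no temperature threshold: local filters extract nearly perfect GHZ states from any thermal input. We also show that two witnesses proposed for this setup are violated by biseparable states. We replace them with a witness that uses the same moments, is strictly stronger than the one used in experiments, and detects states of any brightness.

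## I. Introduction

Parametric amplification is a standard source of entanglement, and superconducting circuits have extended it from photon pairs to triplets [1]. The entanglement produced by this three-mode spontaneous parametric down-conversion (3SPDC) does not show in the covariance matrix. Agustí *et al.* [2] detected it with higher moments, by adding three Hillery–Zubairy inequalities [3], and their witness has since been violated experimentally [4]. Other approaches use hierarchies of moments [5], the Fisher information [6] or displaced parities [7].

Agustí Casado and Sabín [8] coupled a qubit to each mode. They proved that any entanglement generated among the modes or among the qubits is non-Gaussian. They also proposed sharper witnesses, whose general form was recently restated in Ref. [9].

For these mixed states, the evidence of genuine entanglement is numerical or perturbative, and it covers a limited regime. In Ref. [8] the field is detected only up to times of the order of the inverse coupling, and later times are left open. In Ref. [2] detection requires $\hbar\omega/k_BT\gtrsim1.6$ for the lowest mode. We show that neither limit is intrinsic to the lossless amplifier.

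Section II gives the definitions and the new witness. Section III treats the field at long times and high temperatures, and Section IV treats the qubits. Section V concludes, and the proofs are in the appendices.

## II. Non-Gaussian entanglement and its witnesses

The *genuine entanglement dimension* $\mathcal D(\rho)$ of a tripartite state [10] is the least $r$ such that $\rho$ lies in the closed convex hull of the pure states with Schmidt rank at most $r$ across at least one cut. It is infinite if there is no such $r$. States with $\mathcal D=1$ are *biseparable*, and all others are *genuinely entangled*. Following Ref. [8], the entanglement is *non-Gaussian* if some fully separable state has the same first and second moments of the quadratures or spins.

For $\{i,j,k\}=\{1,2,3\}$ and $N_i=a_i^\dagger a_i$, write

$$A=|\langle a_1a_2a_3\rangle|,\quad n_i=\langle N_i\rangle,\quad m_i=\langle N_jN_k\rangle,\quad I_i=A-\sqrt{n_im_i}.$$

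The totals are $n_T=\sum_i n_i$ and $m_T=\sum_i m_i$. Qubits are included as states supported on the levels 0 and 1. The witnesses of Refs. [2] and [8] are, respectively,

$$G_\Sigma=A-\sum_i\sqrt{n_im_i},\qquad G_{\max}=A-\max_i\sqrt{n_im_i}.$$

A positive $G_{\max}$ proves entanglement across every cut, but it does not prove genuine entanglement. Take the equal mixture, over $i$, of the states

$$\tfrac15\,(2|0\rangle+|1\rangle)_i\otimes(2|00\rangle+|11\rangle)_{jk}.$$

This biseparable state has $A=4/25$, $n_i=1/5$ and $m_i=7/75$. Hence $G_{\max}=4/25-\sqrt{7/375}>0$, for modes and for qubits alike. The current version of Ref. [4] uses $G_\Sigma$ and is unaffected. It acknowledges discussions on the choice of witness, so this problem may have been noticed before.

The valid witness $G_\Sigma$ works only for dim light. The Cauchy–Schwarz inequality gives, for every state,

$$A^2\le (n_i+1)\,m_i. \tag{1}$$

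Thus $\sqrt{n_im_i}\ge A/3$ when $n_i\ge1/8$, and $G_\Sigma$ detects no state with at least $1/8$ of a photon in each mode. Equation (1) also leads to a better witness.

**Theorem 1.** *Every biseparable state with finite $n_i$ and $m_i$ satisfies, for all $\kappa\ge0$ and $y_i>0$,*

$$2(\kappa+y_1+y_2+y_3)\,A\le 2+\sum_i\Big[y_i^2m_i+\Big(1+\frac{\kappa}{y_i}\Big)^2n_i\Big]. \tag{2}$$

*In particular, when $A>0$,*

$$G_\star:=G_\Sigma+\frac{\max\{0,\ \sum_i (n_i/m_i)^{1/4}I_i\}^2}{4+2n_T}\le0, \tag{3}$$

$$\sum_i\Big(\frac{A^2}{m_i}-n_i\Big)\le2, \tag{4}$$

$$A^2\le\frac{n_T}{1+2n_T}\,m_T\qquad\text{if } n_T\le1. \tag{5}$$

*The coefficient of $m_T$ in Eq. (5) is optimal for each $n_T\le1$.*

The proof, in Appendix A, adds one inequality per party, as is usual for variance criteria [11].

Equation (3) gives $G_\star>G_\Sigma$ whenever $G_{\max}>0$. So $G_\star$ detects everything that $G_\Sigma$ detects, and also a neighborhood of every point with $G_\Sigma=0$ and $A>0$. For symmetric data with $n_T=0.2$, the upper end of the range in Ref. [4], Eq. (5) lowers the required $A$ by 15%.

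Equation (4) has no brightness limit. The state proportional to $\sum_k\lambda^k|kkk\rangle/\sqrt{k!}$ has $A=\lambda(1+\lambda^2)$, $n_i=\lambda^2$ and $m_i=\lambda^2(1+\lambda^2)$. After losses with transmissivities $\eta_i$, the left side of Eq. (4) equals $\eta_1+\eta_2+\eta_3$ for every $\lambda>0$.

## III. Genuine entanglement in 3SPDC radiation

With $\hbar=1$ and $x_i=a_i+a_i^\dagger$, the Hamiltonian of Ref. [8] is

$$H(t)=\sum_{i=1}^3\Big[\omega_iN_i+\frac{\Omega_i}{2}\sigma_{z,i}+g_i\sigma_{x,i}x_i\Big]+g_0\cos(\omega_dt)\,x_1x_2x_3. \tag{6}$$

Cubic bosonic Hamiltonians need not define a unique evolution [12], so a regularization must be specified. We treat both usual choices.

- **(C)** Each mode is cut off to the levels $0,\dots,d-1$, as in a simulation.
- **(K)** There is no cutoff, and a Kerr term $\pm\sum_{i,j}\chi_{ij}a_i^\dagger a_j^\dagger a_ia_j$ is added, with $\chi_{ij}\ge0$ and $\chi_{ii}>0$. The device of Ref. [4] has such a term.

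"Almost all times" means all $t>0$ outside an exceptional set. Under (C) this set has finitely many points in each bounded interval. Under (K) it has measure zero.

Let $|\mathbf k,\mathbf s\rangle$ have photon numbers $\mathbf k$ and qubit excitations $\mathbf s\in\{0,1\}^3$. We call $|\mathbf 0,\mathbf 0\rangle$ the vacuum, and write $\rho_f$ for the reduced state of the modes.

We first recall the parity argument of Ref. [8]. With $Z_i=(-1)^{N_i+s_i}$, the products $Z_iZ_j$ commute with $H(t)$. The amplitudes $c(\mathbf k,\mathbf s;t)$ of the evolved vacuum therefore vanish unless

$$k_1+s_1\equiv k_2+s_2\equiv k_3+s_3 \pmod 2. \tag{7}$$

A quadrature, or a product of quadratures of two different modes, changes sign under some $Z_iZ_j$. For vacuum or thermal input its mean is thus zero. So $\rho_f$ has the same first and second moments as the product of its marginals, and any entanglement in it is non-Gaussian.

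The next result shows that this entanglement is present and genuine.

**Theorem 2.** *Let $g_0\ne0$, with all other parameters in Eq. (6) arbitrary.*

*(a) Under (C) with $d\ge5$ and vacuum input, $\mathcal D(\rho_f)\ge d/4>1$ at almost all times.*

*(b) Under (K), $\mathcal D(\rho_f)=\infty$ at almost all times. This holds for every pure or mixed input with bounded photon number.*

*In both cases, for vacuum input, the restriction of $\rho_f$ to the levels $0,2,4$ of each mode is already genuinely entangled at almost all times.*

The proof is in Appendices B and C. Tracing out the qubits leaves a state of low rank. If that state were biseparable, every vector in its range would be a short sum of vectors that factorize across some cut. We exclude this with a polynomial in the amplitudes, first at short times and then at almost all times by analytic continuation.

The use of the range goes back to Ref. [13]. The length of the shortest such sum is the slice or partition rank [14], recently proposed as an entanglement measure [15].

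We now turn to temperature. The rank is then infinite, so a different argument is needed. We consider the amplifier alone, in the resonant rotating-wave model of Refs. [2,4]:

$$H=g\,(a_1a_2a_3+a_1^\dagger a_2^\dagger a_3^\dagger),\qquad g>0. \tag{8}$$

It is again regularized by (C) or (K). The input is proportional to $q_1^{N_1}q_2^{N_2}q_3^{N_3}$, where $q_i=e^{-\omega_i/k_BT}$. Write $|\mathrm{GHZ}_D\rangle=D^{-1/2}\sum_{a=1}^D|aaa\rangle$.

**Theorem 3.** *Fix any $q_i\in(0,1)$, $D\ge2$ and $\varepsilon>0$, and a time with $0<gt<2/3$. For every sufficiently large cutoff, and for every sufficiently weak Kerr term, some local filter $F_1\otimes F_2\otimes F_3$ turns one copy of $\rho_f(t)$ into a state whose fidelity with $|\mathrm{GHZ}_D\rangle$ exceeds $1-\varepsilon$.*

*Under (C), the same holds for all $t>0$ outside at most two arithmetic progressions, which do not depend on $q_i$, $D$ or $\varepsilon$.*

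The fidelity with $|\mathrm{GHZ}_D\rangle$ is at most $\mathcal D/D$ [10]. Taking $\varepsilon=1/D$ therefore gives $\mathcal D(\rho_f)\ge D$, however hot the input and however small the gain. Photon pairs behave differently: a two-mode squeezed thermal state with initial occupations $\bar n$ stays separable while $e^{2gt}\le2\bar n+1$ [16].

The mechanism is a competition between two tails. Photon-number differences are conserved, so large differences remain exponentially unlikely. The cubic interaction meanwhile builds a coherent tail on the states $|kkk\rangle$, with amplitudes that decay only as $k^{-3/4}$ until the regularization takes over. A filter on widely spaced levels keeps this tail and rejects the noise. Appendix D gives the proof.

## IV. Genuine three-qubit entanglement

We return to Eq. (6) with vacuum input. By Eq. (7), the reduced qubit state $\rho_q$ has coherences only between a string $\mathbf s$ and its complement $\bar{\mathbf s}$. For such states the genuine multipartite concurrence, which vanishes exactly on the biseparable states, is known [17]:

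$$C=2\max\Big\{0,\ \max_{\mathbf s}\Big[|\langle\mathbf s|\rho_q|\bar{\mathbf s}\rangle|-{\sum}'\sqrt{p_{\mathbf s'}p_{\bar{\mathbf s}'}}\Big]\Big\}. \tag{9}$$

Here $p_{\mathbf s}$ are the populations, and the sum runs over the other three complementary pairs. Equation (9) is thus an exact replacement for the qubit witness of Ref. [8].

Discarding the field does not always leave the qubits genuinely entangled. Measuring it does, at almost all times.

**Theorem 4.** *Let $g_0g_1g_2g_3\ne0$, with vacuum input, under (K) or under (C) with $d\ge2$.*

*(a) The state $\rho_q$ is biseparable for all sufficiently small $t>0$.*

*(b) Let each party count the photons in its mode and flip its qubit if the count is odd. At almost all times, every outcome $\mathbf k$ leaves the qubits in a pure state proportional to*

$$\alpha_{\mathbf k}|000\rangle+\beta_{\mathbf k}|111\rangle,\qquad \alpha_{\mathbf k}\beta_{\mathbf k}\ne0.$$

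*Here $\alpha_{\mathbf k}=c(\mathbf k,\mathbf s;t)$ and $\beta_{\mathbf k}=c(\mathbf k,\bar{\mathbf s};t)$, with $\mathbf s=\mathbf k\bmod2$.*

The proof is in Appendix E. No run is discarded. If one party learns the counts and corrects the relative phase, the average output has $C=2\sum_{\mathbf k}|\alpha_{\mathbf k}\beta_{\mathbf k}|>0$. Its two-qubit marginals are those of a mixture of $|000\rangle$ and $|111\rangle$, so its entanglement is non-Gaussian.

## V. Conclusions and future directions

The genuine non-Gaussian entanglement of 3SPDC is confined neither to short times nor, for weak Kerr terms, to low temperatures. It can be swapped to three qubits with certainty. The moments already measured in the laboratory also support a stronger test than the one in use.

Theorems 2–4 concern lossless evolution and give no uniform lower bound on the amount of entanglement. In Theorem 3, the admissible Kerr strength and the success probability depend on the other parameters and may be very small. Estimating them, and including dissipation, are natural next steps. Theorem 1 needs no assumption on the dynamics, but we have proved it optimal only in the sense stated there.

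## Appendix A: Derivation of the witness

We use the following fact here and in Appendix C. If $F$ is a product of bounded local maps of finite rank, then $F\rho F^\dagger$ is a finite sum of terms $|v\rangle\langle v|$, where each $v$ has Schmidt rank at most $\mathcal D(\rho)$ across some cut. Indeed, local maps do not raise Schmidt ranks, and in finite dimension these sums form a closed cone.

Take a pure state with bounded photon number in which mode $l$ factorizes. Then $A\le\sqrt{n_lm_l}$ [3], so

$$2(\kappa+y_l)A\le y_l^2m_l+(1+\kappa/y_l)^2n_l .$$

For the two indices $i\ne l$, Eq. (1) gives

$$2y_iA\le y_i^2m_i+n_i+1\le y_i^2m_i+(1+\kappa/y_i)^2n_i+1 .$$

The sum of these three inequalities is Eq. (2), whatever $l$ is. Its left side is convex in the state and its right side is affine, so it holds for mixtures. For a general biseparable state, apply it to the normalized restriction to $d$ levels per mode and let $d\to\infty$. The series for $\langle a_1a_2a_3\rangle$ converges absolutely, by the estimate that gives Eq. (1).

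To obtain Eq. (3), put $y_i=\sqrt\kappa\,(n_i/m_i)^{1/4}$ and $B=\sum_i(n_i/m_i)^{1/4}I_i$. Equation (2) becomes

$$2\kappa\,G_\Sigma+2\sqrt\kappa\,B\le2+n_T .$$

Choose $\sqrt\kappa=(2+n_T)/B$ if $B>0$, and let $\kappa\to\infty$ otherwise.

Equation (4) follows from $\kappa=0$ and $y_i=A/m_i$. Equation (5) follows from $y_i=y=(2+1/n_T)A/m_T$ and $1+\kappa/y=1/n_T$.

For optimality, take a coherent state $|\alpha\rangle$ times $\sqrt{1-\delta}\,|00\rangle+\sqrt\delta\,|11\rangle$, with $\alpha^2=n_T-2\delta$. Then $A^2/m_T=\alpha^2(1-\delta)/(1+2\alpha^2)$, which tends to $n_T/(1+2n_T)$ as $\delta\to0$. ∎

## Appendix B: Dynamics of the amplitudes

Write $H(t)=H_0+V_1+\cos(\omega_dt)V_2$. Here $H_0$ is diagonal and includes any Kerr term, $V_1$ is the Rabi coupling, and $V_2=g_0x_1x_2x_3$. Let the initial vector $\phi$ have bounded photon number.

Under (K), $H_0$ grows quadratically in the total photon number, so $V_1$ and $V_2$ are $H_0$-bounded with relative bound zero. Thus $H(t)$ is self-adjoint on the fixed domain of $H_0$ and is strongly $C^1$ there. Kato's theorem [18] then gives a unitary evolution with $\psi(t)$ in that domain and $H_0\psi(t)$ continuous.

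Join two basis states by an edge if $V=V_1+V_2$ connects them. Let $\ell$ be the graph distance from the support of $\phi$ to $(\mathbf k,\mathbf s)$.

**Lemma 1.** *As $t\to0$,*

$$c(\mathbf k,\mathbf s;t)=\frac{(-it)^\ell}{\ell!}\langle\mathbf k,\mathbf s|V^\ell|\phi\rangle+O(t^{\ell+1}).$$

*If $\ell=\infty$, the amplitude vanishes to all orders.*

*Proof.* The formal Taylor coefficient of $\psi(t)$ of order $j$ has finite support. It equals $(-iV)^j\phi/j!$ plus terms with fewer than $j$ factors $V_1$ or $V_2$. The Taylor polynomial of degree $j$ solves the Schrödinger equation up to $O(t^j)$. By Duhamel's formula, it approximates $\psi(t)$ in norm up to $O(t^{j+1})$. ∎

**Lemma 2.** *A polynomial in finitely many amplitudes, without complex conjugates, either vanishes identically or is nonzero at almost all times.*

This adapts a familiar argument for semibounded Hamiltonians [19] to a driven system.

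*Proof.* Under (C) the amplitudes solve a finite linear system with entire coefficients. They are therefore entire, and the claim follows.

Under (K), take the positive sign. For the negative sign, use the upper half-plane below. Let $\Pi$ project on $d$ levels per mode, and let $\psi_d$ be the solution for $\Pi H\Pi$. For real $t$, Duhamel's formula and dominated convergence give

$$\|\Pi\psi(t)-\psi_d(t)\|\le \mathrm{const}\int_{-|t|}^{|t|}\|(1-\Pi)(|H_0|+1)\psi(t')\|\,dt'\longrightarrow0 .$$

Each $\psi_d$ is entire. On the strip $z=t-i\tau$ with $0\le\tau\le1$,

$$\partial_\tau\|\psi_d\|^2=-2\langle\psi_d|H_0+V_1+\operatorname{Re}[\cos\omega_dz]\,V_2|\psi_d\rangle\le 2K\|\psi_d\|^2 .$$

The constant $K$ is independent of $d$ and $z$, because $H_0$ is bounded below, the cosine is bounded on the strip, and the relative bounds are zero. Hence $\|\psi_d\|\le e^K\|\phi\|$ there.

The equation for each amplitude has finitely many terms, so its derivative is also bounded uniformly in $d$. By the Arzelà–Ascoli theorem, each amplitude of $\psi$ extends to a bounded function that is continuous on the strip and holomorphic inside. The same holds for any polynomial in the amplitudes. By the Riesz uniqueness theorem [20], such a function is identically zero if it vanishes on a boundary set of positive measure. ∎

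## Appendix C: Entanglement dimension of the field

For $T\in(\mathbb C^D)^{\otimes3}$, consider the $D$ quadratic forms $Q_a(\xi)=\sum_{b,c}T_{abc}\xi_b\xi_c$ on $\mathbb C^D$. Their resultant $\operatorname{Res}T$ is a polynomial in the entries of $T$. It vanishes exactly when the forms have a common zero $\xi\ne0$ [21].

If $T$ is diagonal with nonzero diagonal entries, then $Q_a=T_{aaa}\xi_a^2$, so $\operatorname{Res}T\ne0$. The next lemma is a variant of the dimension count in Ref. [22].

**Lemma 3.** *If $T$ is a sum of fewer than $D$ vectors, each of which factorizes across some cut, then $\operatorname{Res}T=0$.*

*Proof.* Each summand has a factor that does not involve party 1. Contracting that factor with copies of $\xi$ gives a linear or quadratic form. Fewer than $D$ such forms have a common zero $\xi\neq0$ in $\mathbb C^D$, and every $Q_a$ vanishes there. ∎

*Proof of Theorem 2.* Decompose the input into finitely many pure states, say $R_0$ of them, and let $\phi$ be one. Choose weights $w_i>0$ with sum 1 such that $\mathbf w\cdot\mathbf k$ has a unique maximizer $\boldsymbol\mu$ among the photon numbers occurring in $\phi$. Choose $\mathbf s_0$ with $\langle\boldsymbol\mu,\mathbf s_0|\phi\rangle\ne0$, and define

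$$T_{\mathbf b}(t)=c(\boldsymbol\mu+2\mathbf b,\mathbf s_0;t),\qquad \mathbf b\in\{0,\dots,D-1\}^3 .$$

An edge changes each photon number by at most one. So a path from photon numbers $\mathbf k$ occurring in $\phi$ to $\boldsymbol\mu+2\mathbf b$ has length at least

$$\max_i(\mu_i+2b_i-k_i)\ \ge\ \mathbf w\cdot(\boldsymbol\mu+2\mathbf b-\mathbf k)\ \ge\ 2\,\mathbf w\cdot\mathbf b .$$

The length equals $2\,\mathbf w\cdot\mathbf b$ only if $\mathbf k=\boldsymbol\mu$, $\mathbf b=(j,j,j)$, and every step creates a triplet.

Let $\Lambda(t)$ be the product of local maps that multiplies $T_{\mathbf b}$ by $t^{-2\mathbf w\cdot\mathbf b}$. By Lemma 1, as $t\to0^+$, $\Lambda(t)T(t)$ tends to a diagonal tensor with entries

$$\frac{(-ig_0)^{2j}}{(2j)!}\,\langle\boldsymbol\mu,\mathbf s_0|\phi\rangle\prod_i\sqrt{\frac{(\mu_i+2j)!}{\mu_i!}}\ \ne0 .$$

Fix a small $t_0>0$ with $\operatorname{Res}[\Lambda(t_0)T(t_0)]\ne0$. By Lemma 2, $\operatorname{Res}[\Lambda(t_0)T(t)]\ne0$ at almost all times. At those times, Lemma 3 shows that $T(t)$ is not a sum of fewer than $D$ factorizing vectors.

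Now restrict $\rho_f$ locally to the levels $\mu_i+2b_i$. The result has rank $R\le8R_0$, and its range contains $T(t)$. By the fact stated in Appendix A, this range has a basis of $R$ vectors, each a sum of at most $\mathcal D(\rho_f)$ factorizing vectors. Therefore

$$\mathcal D(\rho_f)\ge D/R .$$

The same bound holds for the restricted state itself.

Under (K), $D$ is arbitrary and a countable union of null sets is null. This proves (b).

For vacuum input, $\boldsymbol\mu=\mathbf 0$ and all retained photon numbers are even. Equation (7) then allows only $\mathbf s=000$ and $\mathbf s=111$, so $R\le2$. Taking $D=\lceil d/2\rceil$ proves (a), and taking $D=3$ proves the last assertion. ∎

## Appendix D: Thermal input

Set $g=1$. The state is block diagonal in the conserved differences $N_i-N_j$. Consider the block spanned by $|k\rangle:=|kkk\rangle$, which we call the ladder. After a local phase rotation, the unregularized generator $L=-iH$ acts on it as

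$$(L\psi)_k=h_{k-1}\psi_{k-1}-h_k\psi_{k+1},\qquad h_k=(k+1)^{3/2}.$$

Suppose that the conclusion of Theorem 3 fails at time $t$ along a sequence of regularizations with $d\to\infty$ or $\chi\to0$. Their ladder generators $L_\nu$ are tridiagonal and tend to $L$ entry by entry. Pass to a subsequence along which $e^{tL_\nu}$ converges weakly to a contraction $W$.

Since $e^{tL_\nu}$ commutes with $L_\nu$, the columns $\psi^l=W|l\rangle$ satisfy

$$L\psi^l=h_l\psi^{l+1}-h_{l-1}\psi^{l-1},\qquad\text{so}\qquad \|L\psi^l\|\le2h_l. \tag{D1}$$

### 1. The tail

Define $u_0=1$ and $h_ku_ku_{k+1}=1$. Then $u_k=[(k-1)!!/k!!]^{3/2}$. By Wallis' formula, $u_k$ lies between two positive multiples of $(k+1)^{-3/4}$. In particular $u\in\ell^2$.

For a sequence $\psi$, put $\gamma_k=\psi_k/u_k$ and $\gamma_{-1}=0$. Then

$$\gamma_{k-1}-\gamma_{k+1}=u_k(L\psi)_k. \tag{D2}$$

If $L\psi\in\ell^2$, the right side is summable. So the limits $\Gamma_r(\psi)=\lim_j\gamma_{2j+r}$ exist for $r=0,1$, and

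$$|\gamma_k|\le|\psi_0|+\|u\|\,\|L\psi\|. \tag{D3}$$

Let $P(z)$ be the sequence of polynomials defined by $LP=zP$ and $P_0=1$. Induction in Eq. (D2) gives

$$|P_k(z)|\le u_k\prod_j(1+|z|u_j^2). \tag{D4}$$

Thus $P(z)\in\ell^2$ for all $z$. Up to diagonal phases, $iL$ is therefore a Jacobi matrix in the limit-circle case. On finite sequences it has deficiency indices $(1,1)$, and each self-adjoint extension has an orthonormal eigenbasis [23]. Every eigenvector is a multiple of some $P(z)$, so the vectors $P(z)$ span a dense subspace.

**Lemma 4.** *If $\Gamma_r(\psi^l)=0$ for all $r$ and $l$, then $W$ is a multiple of the identity.*

*Proof.* The functions $f_l(z)=\sum_kP_k(z)\psi^l_k$ are entire by Eq. (D4). Summation by parts gives

$$\sum_{k\le j}P_k\big[(L\psi^l)_k+z\psi_k^l\big]=-h_j\big(P_j\psi^l_{j+1}+P_{j+1}\psi^l_j\big).$$

By Eq. (D4), the right side is $O(|\gamma_j|+|\gamma_{j+1}|)$, which tends to zero by hypothesis. Inserting Eq. (D1) yields $Lf=zf$, and hence $f=f_0(z)P(z)$.

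But $f=W^{\mathsf T}P(z)$, and $W^{\mathsf T}$ is a contraction. So $|f_0(z)|\le1$ for all $z$, and $f_0$ is constant by Liouville's theorem. Since the $P(z)$ span a dense subspace, $W=f_0\mathbb 1$. ∎

### 2. When $W$ is not a multiple of the identity

Taylor's formula gives

$$\big\|e^{tL_\nu}|0\rangle-|0\rangle-tL_\nu|0\rangle\big\|\le\tfrac12t^2\big\|L_\nu^2|0\rangle\big\|\longrightarrow\tfrac32t^2 .$$

Thus $|\langle1|W|0\rangle|\ge t-\frac32t^2>0$ for $0<t<2/3$.

For later times under (C), we use separate limits for even and odd cutoffs, as found for a single mode in Ref. [12]. Let $v^r_k=u_k$ for $k\equiv r\pmod 2$, and $v^r_k=0$ otherwise. Then $Lv^r=-r|0\rangle$, and $iL$ is symmetric on the span $\mathcal C_r$ of $v^r$ and the finite sequences.

By Eq. (D3), $\Gamma_r$ is continuous in the graph norm. It vanishes on finite sequences, while $\Gamma_r(v^r)=1$. So the closure of $iL$ on $\mathcal C_r$ properly extends its closure on finite sequences. As the deficiency indices are $(1,1)$, this extension is self-adjoint.

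For $d-1\equiv r\pmod2$ we have $\Pi L\Pi v^r=\Pi Lv^r$. Along these cutoffs the generators therefore converge on the core $\mathcal C_r$. Convergence on a core implies strong convergence of the unitary groups [24], to a group $W_r(t)$.

The times with $W_r(t)\propto\mathbb 1$ form a closed subgroup of $\mathbb R$ that avoids $(0,2/3)$. It is therefore trivial or an arithmetic progression. We exclude these two subgroups. Since $W$ equals $W_0(t)$ or $W_1(t)$, it is not a multiple of the identity at any other time.

### 3. The filter

Let $p_l=\prod_i(1-q_i)q_i^l$. By dominated convergence, the ladder block of the state tends entry by entry to

$$\sigma_{kk'}=\sum_lp_l\,\psi_k^l\,\overline{\psi^l_{k'}}.$$

By Lemma 4 and the previous subsection, there is a parity $r$ with $S=\sum_lp_l|\Gamma_r(\psi^l)|^2>0$. Equations (D1) and (D3) show that $S$ is finite and allow dominated convergence again:

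$$\frac{\sigma_{kk'}}{u_ku_{k'}}\to S\qquad\text{as }k,k'\to\infty\text{ with parity } r. \tag{D5}$$

Take the levels $\lambda_a=2aj+r$ for $a=1,\dots,D$. Up to normalization, define

$$F_1=\sum_au_{\lambda_a}^{-1}|a\rangle\langle\lambda_a|,\qquad F_2=F_3=\sum_a|a\rangle\langle\lambda_a| .$$

By Eq. (D5), the filtered $\sigma$ tends to $DS\,|\mathrm{GHZ}_D\rangle\langle\mathrm{GHZ}_D|$ as $j\to\infty$.

Outside the ladder, a Fock state passes the filter only if two photon numbers differ by at least $2j$. The probability of this event is conserved. Initially it is at most $\sum_iq_i^{2j}$, since some mode must hold at least $2j$ photons. The other blocks thus contribute a positive operator of trace

$$O\Big((Dj)^{3/2}\sum_iq_i^{2j}\Big),$$

uniformly in the regularization. This tends to zero as $j\to\infty$.

Fix $j$ large, and then go far enough along the subsequence. The fidelity exceeds $1-\varepsilon$, which contradicts the choice of the sequence. ∎

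## Appendix E: The state of the qubits

For part (a) of Theorem 4, the norm expansion in the proof of Lemma 1 gives

$$p_{\mathbf s}=[1+O(t)]\prod_{i:\,s_i=1}(g_it)^2 .$$

All four quantities $\sqrt{p_{\mathbf s}p_{\bar{\mathbf s}}}$ therefore equal $|g_1g_2g_3|\,t^3[1+O(t)]$. Since $|\langle\mathbf s|\rho_q|\bar{\mathbf s}\rangle|\le\sqrt{p_{\mathbf s}p_{\bar{\mathbf s}}}$, Eq. (9) vanishes for small $t$.

For part (b), the form of the output follows from Eq. (7). It remains to show that every amplitude allowed by Eq. (7) is nonzero at almost all times.

Conjugating with $(-1)^{N_1}$ and the $\sigma_{z,i}$ as needed, we may assume that all four couplings are positive. The matrix elements of $V$ are then nonnegative.

Every allowed basis state is connected to the vacuum. Rabi steps connect all states of a mode–qubit pair with a given parity of $k_i+s_i$, and one triplet step changes all three parities.

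The leading coefficient in Lemma 1 is thus, up to a phase, a nonempty sum of positive path weights. So no allowed amplitude vanishes identically. Lemma 2 completes the proof, because there are finitely many amplitudes under (C) and countably many under (K). ∎
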